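# Efficient envy-free lotteries from a two-player game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cole and Tao proved that every finite set of allocations closed under swaps admits a lottery that is ex ante Pareto efficient and envy-free. We deduce this in two short steps from Nash's theorem for two-player games. A planner chooses an allocation, and a critic names an agent and someone she might envy. The critic is paid that agent's envy, and the planner is paid her utility. Every equilibrium lottery is envy-free, and some equilibrium lottery is efficient. As complements, we give an explicit reduction to bimatrix games and show that the theorem fails for compact swappable sets of allocations of divisible goods.

## 1. The theorem and previous proofs

Let $N=\{1,\dots,n\}$ be a set of agents and $X$ a set of bundles. Each agent has an arbitrary utility function $u_i:X\to\mathbb R$. Let $\mathcal A\subseteq X^n$ be a nonempty set of *allocations*, where $A\in\mathcal A$ gives bundle $A_i$ to agent $i$. The set $\mathcal A$ is *swappable* if exchanging two agents' bundles in a member of $\mathcal A$ always gives a member of $\mathcal A$.

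A *lottery* is a probability distribution $p$ on $\mathcal A$. Write
$$U_{ih}(p)=\mathbb E_{A\sim p}\,[u_i(A_h)]$$
for agent $i$'s expected utility for the bundle of agent $h$. Agent $i$ *envies* $h$ if $U_{ih}(p)>U_{ii}(p)$, and $p$ is *envy-free* if nobody envies anybody. The lottery $p$ is *Pareto efficient* if no lottery $q$ has $U_{ii}(q)\ge U_{ii}(p)$ for all $i$, with at least one inequality strict.

**Theorem 1 (Cole and Tao [3]).** *If $\mathcal A$ is finite and swappable, then some lottery is Pareto efficient and envy-free.*

In [3], bundles are disjoint subsets of a finite set of items. We do not need this structure.

### Previous proofs

- **Cole and Tao [3]** apply Kakutani's theorem to a correspondence on lotteries and welfare weights. The weights are updated nonlinearly and then projected onto a truncated simplex. The analysis takes thirteen lemmas and claims. A key one supplies a constant $\rho$ such that $i$ cannot envy $h$ when their weights satisfy $w_h\le\rho w_i$.

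- **Caragiannis, Hansen and Rathi [2]** simplify this proof and establish membership in PPAD. They keep the $\rho$-lemma and construct weights from longest paths in the envy graph. Their constraints on the weights are solvable only when that graph is acyclic. They obtain a fixed point through the linear-OPT-gate framework for piecewise linear circuits.

- **Echenique, Erlanson and Vakarova [4, Theorem 5]** give the argument closest to ours, in a model of combinatorial assignment. They apply Kakutani's theorem with weights that are bounded away from zero and favour envious agents. They show that the fixed point is approximately envy-free, using a graph of approximate envy. They then pass to a limit, using a lemma that the Pareto set is closed. They also report an independent existence result of Citanna and Tvede, which I have not seen.

Two other recent papers allow more general preferences and reach weaker conclusions. Vakarova [10], following Echenique, Miralles and Zhang [5], uses regularization and Sperner's lemma to obtain envy-freeness with *weak* efficiency on compact allocation spaces. Becker, Brandt and Rammohan [1, Theorem 5] adapt the Cole–Tao map to obtain efficiency with *approximate* envy-freeness for random assignment with skew-symmetric bilinear utilities.

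### What is new

The main contribution is the proof in Section 2. It rests on the observation that envy-freeness follows exactly from the equilibrium conditions of an ordinary finite two-player game. The proof needs no purpose-built fixed-point map, no $\rho$-lemma, no approximate envy and no quantitative estimate. Its only external input is the following.

**Nash's theorem for two players [7].** *Every two-player game with finite strategy sets has an equilibrium: a pair of mixed strategies, each maximizing its player's expected payoff against the other.*

Expected payoff is linear in a player's own mixed strategy. So a mixed strategy is a best reply if and only if every pure strategy in its support is a best reply.

Sections 4 and 5 contain two further results. Neither is needed for Theorem 1.

## 2. Proof of Theorem 1

For $\varepsilon\ge0$, define a game $G_\varepsilon$. The *planner* chooses $A\in\mathcal A$, and simultaneously the *critic* chooses $(i,h)\in N\times N$. The payoffs are
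$$\text{planner: }\ u_i(A_i)+\varepsilon\sum_{j\in N}u_j(A_j),\qquad\qquad \text{critic: }\ u_i(A_h)-u_i(A_i).$$
The planner's mixed strategies are the lotteries. Given a mixed strategy $y$ of the critic, call $y_i=\sum_h y_{ih}$ the *weight* of agent $i$. The weights sum to $1$, and the planner's expected payoff is
$$\sum_{i\in N}(y_i+\varepsilon)\,U_{ii}(p).\tag{1}$$

**Step 1. In every equilibrium $(p,y)$ of $G_0$, the lottery $p$ is envy-free.**

Suppose not. Then the critic can earn a positive payoff, so $y$ uses only pairs $(i,h)$ in which $i$ envies $h$. Hence every agent of positive weight envies someone.

Let each agent of positive weight point to an agent she envies, and let each agent of weight zero point to an agent of positive weight. The pointers contain a cycle, and this cycle contains an agent of positive weight. Let $\sigma$ be the permutation that follows the pointers on the cycle and fixes everyone else.

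The planner can deviate by drawing $A$ from $p$ and giving each agent $i$ the bundle $A_{\sigma(i)}$. This is feasible because $\sigma$ is a product of swaps. By (1), the planner gains
$$\sum_{i\text{ on the cycle}} y_i\,\bigl(U_{i\sigma(i)}(p)-U_{ii}(p)\bigr)>0,$$
a contradiction.

**Step 2. In some equilibrium $(p,y)$ of $G_0$, the lottery $p$ is Pareto efficient.**

By Nash's theorem, each $G_\varepsilon$ has an equilibrium $(p^\varepsilon,y^\varepsilon)$. By compactness, these converge along some sequence of positive $\varepsilon\to0$ to a pair $(p,y)$. By continuity of the payoffs, $(p,y)$ is an equilibrium of $G_0$.

Since $\mathcal A$ is finite, $\operatorname{supp}p\subseteq\operatorname{supp}p^\varepsilon$ for some $\varepsilon>0$ in the sequence. So $p$, like $p^\varepsilon$, is a best reply to $y^\varepsilon$ in $G_\varepsilon$. By (1), it maximizes a weighted sum of the agents' utilities whose coefficients $y_i^\varepsilon+\varepsilon$ are all positive. Hence $p$ is Pareto efficient.

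By Step 1, this lottery is also envy-free. ∎

## 3. Remarks on the proof

**Why it is short.** In $G_0$, the planner's payoff from $p$ against $(i,h)$ is $U_{ii}(p)$. So Pareto domination between lotteries is the same as weak domination between the planner's strategies. Step 2 is the classical perturbation argument that produces an equilibrium in undominated strategies, as in Selten [8].

The proofs in [2, 3, 4] analyse envy while all weights are positive, so they must control the loss of an agent whose weight is small. Here envy is examined only in $G_0$. If there is any envy at all, an agent who envies nobody has weight exactly zero, and her loss does not matter.

**Credit.** Shifting welfare weight towards envious agents is already the idea in [3], and it reappears in [1, 2, 4]. Trading along an envy cycle goes back to Varian [11], and it is used with possibly zero weights in [5] and [10, Lemma 4.2]. Preserving efficiency in a limit is also part of [4]. The new element is the game, which lets these ideas be combined without auxiliary lemmas.

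**Nash's theorem hides no work specific to the problem.** For payoff matrices $R$ and $C$, apply Brouwer's theorem to the continuous map
$$(p,y)\mapsto\bigl(\Pi(p+Ry),\ \Pi(y+C^{\mathsf T}p)\bigr),$$
where $\Pi$ is nearest-point projection onto the relevant simplex. A fixed point is an equilibrium, because $p=\Pi(p+g)$ holds exactly when $g\cdot(q-p)\le0$ for every $q$ in the simplex.

The two-player case also has a finite pivoting proof, due to Lemke and Howson [6]. So Theorem 1 needs no topological fixed-point theorem at all. Some principle of this kind is to be expected, since finding an efficient envy-free lottery is PPAD-hard already in one-sided matching markets [9].

## 4. A single game suffices

The limit in Step 2 can be traded for one estimate, a version of the $\rho$-lemma [3, Claim 4.13]. This gives a second short proof of Theorem 1.

Let $\mathcal A$ be finite and swappable. Choose $0<d\le D$ such that every nonzero number $|u_i(A_h)-u_i(A_i)|$, for $A\in\mathcal A$ and $i,h\in N$, lies in $[d,D]$.

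**Proposition 2.** *If $0<\varepsilon\le\frac1n(d/D)^{n-1}$, then in every equilibrium $(p,y)$ of $G_\varepsilon$ the lottery $p$ is Pareto efficient and envy-free.*

*Proof.* Put $w_i=y_i+\varepsilon>0$. By (1), $p$ is Pareto efficient. So it has no envy cycle, since trading along one would be a Pareto improvement.

If $i$ envies $h$, then $u_i(A_h)-u_i(A_i)\ge d$ for some $A\in\operatorname{supp}p$. This $A$ is a best reply, so swapping the bundles of $i$ and $h$ in it does not help the planner. Hence $w_id\le w_hD$.

Suppose there is envy. As in Step 1, every agent $i$ with $y_i>0$ envies someone. Start from an agent with $y_i\ge1/n$, and repeatedly move to someone the current agent envies. Within $n-1$ moves we reach an agent $h$ who envies nobody, so $y_h=0$. Then $\varepsilon=w_h>\frac1n(d/D)^{n-1}$, a contradiction. ∎

For rational utilities, one run of the Lemke–Howson algorithm on an $|\mathcal A|\times n^2$ game therefore finds an exact rational solution. The existence of rational solutions was shown in [2], which also raised the prospect of a Lemke-type algorithm. Our reduction has polynomial size when $\mathcal A$ is listed explicitly. The input format in [2] is more succinct.

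## 5. Finiteness cannot be replaced by compactness

Cole and Tao ask whether their theorem extends to divisible goods. For compact swappable $\mathcal A$ and continuous utilities, Vakarova [10] obtains an envy-free lottery that is weakly efficient, meaning that no lottery is strictly better for everyone. We show that Pareto efficiency cannot be achieved in this generality. So the use of finiteness in Step 2 is essential. In this section, lotteries are Borel probability measures.

**Proposition 3.** *There is a compact swappable set of allocations of three divisible goods to three agents with affine utilities for which no lottery is both Pareto efficient and envy-free.*

*Proof.* We describe an allocation by its matrix $(u_i(A_h))_{i,h}$, whose diagonal lists the agents' utilities. Every $3\times3$ matrix $M$ with entries in $[-2,1]$ arises from an allocation. Indeed, take one unit of each good, let $u_i(x)=9x_i-2$, and put $(M_{ih}+2)/9\le 1/3$ units of good $i$ in bundle $h$. As in [3], goods may be left over.

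For $t,s\in[0,1]$, put $\tau=t-t^2/8$ and
$$A(t,s)=\begin{pmatrix}-t^2&-\tau^2&-2\\-2&t-s^2&\tau\\-2&-2&s\end{pmatrix},\qquad B=\begin{pmatrix}0&-2&-2\\ \tfrac12&0&0\\-2&-2&\tfrac12\end{pmatrix}.$$
Let $\mathcal A$ consist of these matrices and all their column permutations. It is compact and swappable.

Every nontrivially permuted matrix is Pareto dominated, as the following table shows.

| Allocation | Utilities are at most | Dominated by |
|---|---|---|
| $A(t,s)$, agents 1 and 2 swap | $(0,\,-2,\,s)$ | $A(0,s)$ |
| $A(t,s)$, agents 1 and 3 swap | $(-2,\,t-s^2,\,-2)$ | $A(t,s)$ |
| $A(t,s)$, the other three permutations | $(-\tau^2,\,\tau,\,-2)$ | $A(\tau,0)$ |
| $B$, agents 2 and 3 swap | $(0,\,0,\,-2)$ | $B$ |
| $B$, the other four permutations | $(-2,\,\frac12,\,\frac12)$ | $A(1,\frac12)$ |

Also, $B$ dominates $A(0,0)$.

Suppose $p$ is Pareto efficient and envy-free. The replacements just listed are measurable, so $p$ is concentrated on $B$ and the allocations $A(t,s)$ with $(t,s)\ne(0,0)$. It is not concentrated on $B$ alone, since there agent 2 envies agent 1.

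Agent 2's value for bundle 3 minus her value for her own bundle is $0$ in $B$ and $s^2-t^2/8$ in $A(t,s)$. For a contradiction, it therefore suffices to show that
$$s^2>t^2/8\quad\text{for $p$-almost every }A(t,s).\tag{2}$$

The set of expected utility vectors is convex. By the separating hyperplane theorem, $p$ maximizes $\sum_iw_iU_{ii}$ for some nonzero $w\ge0$. So $p$ is concentrated on allocations that maximize this sum. The sum equals $w_3/2$ at $B$, and at $A(t,s)$ it equals
$$f(t,s)=(w_2t-w_1t^2)+(w_3s-w_2s^2).$$

If $w_2=0$, every maximizer of $f$ has $t=0$ or $s=1$. Since $(0,0)$ is excluded, (2) holds.

Otherwise, scale so that $w_2=1$. Then $f$ has a unique maximizer $(t,s)$ on $[0,1]^2$, and it satisfies
$$t>0,\qquad w_1t\le\tfrac12,\qquad s=\min\{1,w_3/2\}.$$
Thus $p$ uses only this $A(t,s)$ and $B$. Since $0\le\tau<t$, agent 1 envies agent 2 in $A(t,s)$, so $p$ must use $B$. Hence $B$ is optimal, and
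$$w_3/2\ \ge\ f(t,s)\ \ge\ f(t,0)\ \ge\ t/2.$$
It follows that $s\ge t/2>0$, and (2) holds again. ∎

This answers the question of [3] negatively for general swappable sets. We make no claim about the special case in which every division of the goods is allowed.
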